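\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\sca}{\mathcal{A}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{A short proof of the H\"older regularity of planar elastic local
minimizers with positive twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bevan's theorem that strong local minimizers of
\[ E(u)=\int_\om \lambda|\nabla u|^2+h(\det\nabla u)\,dx,\qquad \om\subset\R^2, \]
are locally H\"older continuous where they have positive twist. Here $h$ has a
logarithmic singularity at $0$ and linear growth at infinity. Once a null
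Lagrangian is subtracted, the singular term is controlled by one pointwise
inequality, and a single test function then gives a monotonicity formula for the
Dirichlet integral. The argument yields the exponent $1/2$, whatever the material
constants, and does not use the convexity of $h$. We also show that the companion
theorem on shear maps holds without minimality.\\[1mm]
Keywords: Nonlinear elasticity, H\"older regularity, monotonicity formula
\end{abstract}

\section{Introduction}

This paper concerns the regularity of local minimizers of the energy
\begin{equation}\label{energy}
E(u)=\int_\om \lambda|\nabla u|^2+h(\det\nabla u)\,dx,
\end{equation}
where $\om\subset\R^2$ is a bounded Lipschitz domain, $\lambda>0$, and
$h(s)\to+\infty$ as $s\to0+$. Global minimizers are supplied by the theory of
polyconvexity \cite{Ba77,BM84}, but their regularity is among the open problems
listed by Ball \cite{Ba02}. The obstacle is that an arbitrarily small smooth
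perturbation of a deformation may have infinite energy. Our aim is to give an
elementary proof of one of the few positive results, due to Bevan \cite{Be17}.

Every map of finite energy is continuous \cite{VG76,Sv88}. Results that go further
have generally needed a change in the energy or an extra hypothesis on the map.
Bauman, Owen and Phillips \cite{BOP91} obtain a priori estimates for smooth
solutions. Fuchs and Seregin prove partial regularity for approximating energies
\cite{FS94}. They also prove H\"older continuity for solutions of the
energy-momentum equations when $h(0)$ is finite, or when a negative power of the
Jacobian is integrable \cite{FS97}; as explained in \cite{Be17}, their growth
conditions exclude the energies studied here. Foss \cite{Fo05} proves partial
regularity under an equiintegrability hypothesis.

Bevan takes $h:\R\to[0,+\infty]$ to be infinite on $(-\infty,0]$, convex and $C^1$
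on $(0,\infty)$, with
\begin{equation}\label{bevanh}
h(s)=-\ln s \ \text{ for } 0<s<c_1,\qquad h(s)=ls+m \ \text{ for } s>c_2,
\end{equation}
where $0<c_1<1<c_2$ and $l,m>0$. His hypothesis on $u$ concerns the \emph{twist}
\begin{equation}\label{twist}
t(x,x_0,u):=\adj\nabla u(x)\,(u(x)-u(x_0))\cdot\frac{x-x_0}{|x-x_0|},
\end{equation}
whose nonnegativity means that $u(x)$ turns monotonically about $u(x_0)$ as $x$
runs round a circle centred at $x_0$. The main result of \cite{Be17}, Theorem 3.7
there, states that a strong local minimizer is H\"older continuous on compact
subsets of a ball $B(z,\delta)\subset\om$ provided that, for some $r'>0$,
\begin{equation}\label{postwist}
t(x,x_0,u)\geq0\quad\text{for a.e. } x\in B(x_0,r')\cap\om
\text{ and a.e. } x_0\in B(z,\delta).
\end{equation}
The proof there, the only one we know of, estimates difference quotients of the
singular term on four sets determined by the old and new Jacobians. It continues
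through a Caccioppoli inequality, hole filling, an iteration lemma and Morrey's
Dirichlet growth theorem, and arrives at an unspecified exponent.

We keep Bevan's variations, which contract $u$ towards $u(x_0)$, and his
observation that positive twist bounds their Jacobians from below. The rest of the
argument is replaced by two remarks.
\begin{itemize}
\item[(i)] Since the Jacobian is a null Lagrangian, $h(s)$ may be exchanged for
$h(s)-ls$, which is nonincreasing. A lower bound for the new Jacobian is then all
that is needed, and the singular term is never differentiated.
\item[(ii)] If the amount of contraction is a truncation of $1/|x-x_0|$, the
variational inequality gives
$\int_{B(x_0,\rho)}|\nabla u|^2\,dx\leq C\rho$ at once, with no iteration.
\end{itemize}
This proves the theorem with exponent $1/2$ and for a larger class of $h$. No
result of \cite{Be17} is assumed.

The tools in (ii) are classical. For the use of Wirtinger's inequality on circles
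to obtain decay of a Dirichlet integral, see Piccinini and Spagnolo \cite{PS72}.
The version with a zero on each circle, and the resulting monotonicity of
$\rho^{-1}\int_{B(x_0,\rho)}|\nabla u|^2\,dx$, appear in Bonnet's work on the
Mumford--Shah functional \cite{Bo96}; see also \cite[Section 2.6]{DF23}. In our
setting the zeros come from the well-known maximum principle for maps with
positive Jacobian \cite{VG76,IKO01}, whose proof by truncation we include.

Section \ref{s:circles} records that maximum principle and two estimates on
circles. Section \ref{s:main} carries out (i) and (ii) and ends with the main
result, Theorem \ref{t:main}. The last two parts are not needed for its proof:
Section \ref{s:shear} treats shear maps, and the appendix comments on a Poincar\'e
inequality used in \cite{Be17}.

\subsection{Notation}
Matrices carry the Euclidean norm and inner product. When a centre $x_0$ has been
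fixed we write $a=u(x_0)$, $B_r=B(x_0,r)$, $S_r=\partial B_r$ and
\[ D(r):=\int_{B_r}|\nabla u|^2\,dx. \]
With $\nu=(x-x_0)/|x-x_0|$ and $\tau$ a unit vector orthogonal to $\nu$, we put
$u_\nu=\nabla u\,\nu$ and $u_\tau=\nabla u\,\tau$, so that
$|\nabla u|^2=|u_\nu|^2+|u_\tau|^2$. Integrals over $S_r$ are taken with respect
to arc length. Statement numbers in \cite{Be17} refer to the arXiv version.

\section{Positive Jacobian, the maximum principle and estimates on circles}
\label{s:circles}

Throughout this section $u\in W^{1,2}(\om,\R^2)$ and $\det\nabla u>0$ a.e. Such a
map has a continuous representative in $\om$ \cite{VG76,Sv88}, with which we
identify it. We shall use twice the standard fact that the Jacobian is a null
Lagrangian \cite{Ba77}: if $v\in W^{1,2}(\om,\R^2)$ agrees with $u$ outside a
compact subset of $\om$, then
\begin{equation}\label{null}
\int_\om\det\nabla v\,dx=\int_\om\det\nabla u\,dx.
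\end{equation}

\begin{lemma}\label{l:circles}
Let $\overline{B_R}\subset\om$. For every $r\in(0,R)$ and $i=1,2$ we have
$u_i(\overline{B_r})=u_i(S_r)$. Moreover, for a.e.\ $r\in(0,R)$,
\begin{align}
\int_{S_r}|u-a|^2&\leq 4r^2\int_{S_r}|u_\tau|^2,\label{wirt}\\
\max_{\overline{B_r}}|u-a|^2&\leq 2\pi r\int_{S_r}|u_\tau|^2.\label{osc}
\end{align}
\end{lemma}

\begin{proof}
Let $c>\max_{S_r}u_1$ and $U=\{x\in B_r: u_1(x)>c\}$. Define
$v=(\min\{u_1,c\},u_2)$ in $B_r$ and $v=u$ elsewhere. Since $u_1<c$ near $S_r$, the
map $v$ belongs to $W^{1,2}(\om,\R^2)$. We have $\det\nabla v=0$ a.e.\ in $U$ and
$\nabla v=\nabla u$ a.e.\ outside $U$, so \eqref{null} gives
$\int_U\det\nabla u\,dx=0$. The open set $U$ is therefore empty, and
$u_1\leq\max_{S_r}u_1$ in $B_r$. The same reasoning applies to the minimum and to
$u_2$. As $u_i(S_r)$ is an interval, the first assertion follows.

In particular, $u_i-a_i$ has a zero on $S_r$. For a.e.\ $r$ the restriction of $u$
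to $S_r$ is of class $W^{1,2}$ with derivative $u_\tau$. Cutting the circle at the
zero then turns $u_i-a_i$ into a function $g\in W^{1,2}_0(0,L)$, where $L=2\pi r$.
The inequalities of Wirtinger and Cauchy--Schwarz give, respectively,
\[ \int_0^L g^2\leq\frac{L^2}{\pi^2}\int_0^L (g')^2,\qquad
\max g^2\leq L\int_0^L (g')^2 . \]
By the first assertion, $\max g^2=\max_{\overline{B_r}}(u_i-a_i)^2$. Summing over
$i$ yields \eqref{wirt} and \eqref{osc}.
\end{proof}

\section{Positive twist, a monotonicity formula and H\"older regularity}
\label{s:main}

\noindent\textbf{The energy.} Let $E$ be given by \eqref{energy}, where
$h:\R\to[0,+\infty]$ is infinite on $(-\infty,0]$ and $C^1$ on $(0,\infty)$. Our
only other assumption on $h$ is that, for some constants $l,K>0$,
\begin{equation}\label{hyp}
l-\frac{K}{s}\leq h'(s)\leq l\qquad\text{for all } s>0.
\end{equation}
The functions in \eqref{bevanh} satisfy \eqref{hyp} with $K=c_2(l+1/c_1)$. Indeed,
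$s(l-h'(s))$ equals $ls+1$ on $(0,c_1)$ and vanishes on $(c_2,\infty)$, while
$-1/c_1\leq h'\leq l$ on $[c_1,c_2]$ by convexity.

Given boundary values $u_0$, let
\[ \sca:=\{u\in W^{1,2}(\om,\R^2):\ E(u)<+\infty,\ u=u_0\text{ on }\partial\om\}. \]
Members of $\sca$ have positive Jacobian a.e., so Section \ref{s:circles} applies
to them. We call $u\in\sca$ a \emph{strong local minimizer} if there is $\gamma>0$
such that $E(v)\geq E(u)$ whenever $v\in\sca$ and $\|v-u\|_{L^\infty(\om)}<\gamma$.

\medskip
\noindent\textbf{The twist condition.} In \cite{Be17} the hypothesis is written
$F(u,B(z,\delta),r')=0$, where $F$ is the integral of the negative part of
$t(x,x_0,u)$ over $x\in B(x_0,r')$ and $x_0\in B(z,\delta)$. By Tonelli's theorem
this is the same as \eqref{postwist}.

\subsection{An inequality for outer variations}

\begin{lemma}\label{l:var}
Let $u\in\sca$ be a strong local minimizer, let $\overline{B_R}\subset\om$, and
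suppose that $t(x,x_0,u)\geq0$ for a.e.\ $x\in B_R$. Let $\eta(x)=f(|x-x_0|)$, where
$f:[0,\infty)\to[0,\infty)$ is Lipschitz, nonincreasing and zero on $[R,\infty)$.
Then
\begin{equation}\label{varineq}
\lambda\int_\om\nabla u\cdot\nabla\big(\eta\,(u-a)\big)\,dx\leq K\int_\om\eta\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\eta\,(u-a)$, which is bounded, compactly supported and of class
$W^{1,2}$. For small $\eps>0$ put $v=u-\eps\varphi$ and
$\kappa=1-\eps\eta\in[1/2,1]$. Then
$\nabla v=\kappa\nabla u-\eps f'\,(u-a)\otimes\nu$. The identity
$\det(A+b\otimes c)=\det A+(\adj A\,b)\cdot c$ and the signs of $f'$ and $t$ give
\[ \det\nabla v=\kappa^2\det\nabla u-\eps\kappa f'\,t(x,x_0,u)
\geq\kappa^2\det\nabla u>0\quad\text{a.e.} \]
By \eqref{hyp}, the function $H(s)=h(s)-ls$ satisfies $-K/s\leq H'(s)\leq0$. Hence
\[ H(\det\nabla v)\leq H(\kappa^2\det\nabla u)\leq H(\det\nabla u)-2K\ln\kappa, \]
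that is,
\[ h(\det\nabla v)\leq h(\det\nabla u)+l(\det\nabla v-\det\nabla u)-2K\ln\kappa. \]
The right-hand side is integrable, so $v\in\sca$, and its middle term has integral
zero by \eqref{null}. Since $\|v-u\|_{L^\infty(\om)}=O(\eps)$ and
$-\ln\kappa=\eps\eta+O(\eps^2)$ uniformly, minimality gives
\[ 0\leq E(v)-E(u)\leq-2\eps\lambda\int_\om\nabla u\cdot\nabla\varphi\,dx
+2\eps K\int_\om\eta\,dx+O(\eps^2). \]
Divide by $2\eps$ and let $\eps\to0$.
\end{proof}

\subsection{H\"older regularity with exponent $1/2$}

\begin{lemma}\label{l:mono}
Let $u$ and $B_R$ be as in Lemma \ref{l:var}. Then, for $0<\rho<R$,
\begin{equation}\label{mono}
\frac{D(\rho)}{\rho}\leq\frac{D(R)}{R}+\frac{\pi K}{\lambda}(R-\rho).
\end{equation}
\end{lemma}

\begin{proof}
Write $r=|x-x_0|$. The integrand on the left of \eqref{varineq} is
$f|\nabla u|^2+f'\,(u-a)\cdot u_\nu$. By Young's inequality and \eqref{wirt},
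\[ \int_{S_r}(u-a)\cdot u_\nu\leq\frac1{4r}\int_{S_r}|u-a|^2+r\int_{S_r}|u_\nu|^2
\leq r\int_{S_r}|\nabla u|^2 \]
for a.e.\ $r\in(0,R)$. Since $f'\leq0$, it follows from \eqref{varineq} that
\[ \int_{B_R}(f+rf')\,|\nabla u|^2\,dx\leq\frac K\lambda\int_{B_R}\eta\,dx. \]
Now choose
\[ f(r)=\left(\frac1{\max\{r,\rho\}}-\frac1R\right)^{+}. \]
Then $f+rf'$ equals $1/\rho-1/R$ on $(0,\rho)$ and $-1/R$ on $(\rho,R)$, so the
left-hand side is $D(\rho)/\rho-D(R)/R$. On the right,
$\int_{B_R}\eta\,dx=\pi(R-\rho)$.
\end{proof}

\begin{theorem}\label{t:main}
Let $h$ satisfy \eqref{hyp} and let $u$ be a strong local minimizer of $E$ in
$\sca$. Suppose that \eqref{postwist} holds for some $B(z,\delta)\subset\om$ and
$r'>0$. Then $u$ is H\"older continuous with exponent $1/2$ on every compact subset
of $B(z,\delta)$.
\end{theorem}

\begin{proof}
Given a compact set $Z\subset B(z,\delta)$, fix
$0<R<\min\{r',\dist(Z,\partial\om)\}$ and put
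\[ G=\{x_0\in B(z,\delta):\dist(x_0,\partial\om)>R\},\qquad
M=\frac1R\int_\om|\nabla u|^2\,dx+\frac{\pi KR}{\lambda}. \]
The set $G$ is open and contains $Z$. For a.e.\ $x_0\in G$, Lemma \ref{l:mono}
applies and gives $D(\rho)\leq M\rho$ for $0<\rho<R$. Take such an $x_0$, and let
$s=|x-x_0|\in(0,R/2)$. Averaging \eqref{osc} over $r\in(s,2s)$, we obtain
\[ |u(x)-u(x_0)|^2\leq4\pi D(2s)\leq8\pi M\,|x-x_0|. \]
By the continuity of $u$, the outer inequality holds for every $x_0\in G$ and every
$x\in B(x_0,R/2)$. Since $u$ is bounded on $Z$, the theorem follows.
\end{proof}

\section{H\"older regularity of shear maps}\label{s:shear}

The second regularity theorem of \cite{Be17}, Theorem 4.7 there, concerns maps
$u_\sigma(x)=(x_1,x_2+\sigma(x))$ on the square $Q=(-1,1)^2$. It states that a
strong local minimizer within this class is locally H\"older continuous if, for
some constant $N$,
\begin{equation}\label{lip}
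|\sigma(x_1,x_2)-\sigma(y_1,x_2)|\leq N|x_1-y_1|
\qquad\text{for all } x_1,y_1,x_2\in(-1,1).
\end{equation}
If $u_\sigma$ has finite energy then $\sigma$ is continuous and lies in
$W^{1,2}(Q)$. That theorem is therefore contained in the following elementary case
of the anisotropic Sobolev embedding, in which minimality plays no part.

\begin{proposition}
A continuous function $\sigma\in W^{1,2}(Q)$ satisfying \eqref{lip} is H\"older
continuous on $Q$ with exponent $1/3$.
\end{proposition}

\begin{proof}
Horizontal increments are controlled by \eqref{lip}. Consider points $(x_1,x_2)$
and $(x_1,y_2)$ of $Q$ with $d=y_2-x_2>0$. Choose an interval $I\subset(-1,1)$ of
length $d^{1/3}$ containing $x_1$. For a.e.\ $s\in I$ the function $\sigma(s,\cdot)$
is absolutely continuous, so \eqref{lip} gives
\[ |\sigma(x_1,y_2)-\sigma(x_1,x_2)|\leq2Nd^{1/3}
+\int_{x_2}^{y_2}|\partial_2\sigma(s,\xi)|\,d\xi. \]
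After averaging over $s\in I$, the Cauchy--Schwarz inequality bounds the last term
by $(d/|I|)^{1/2}\|\partial_2\sigma\|_{L^2(Q)}=d^{1/3}\|\partial_2\sigma\|_{L^2(Q)}$.
\end{proof}

\section*{Appendix}

The hole-filling step in \cite{Be17} relies on an inequality of the form
\[ \int_{B_{2r}\setminus B_r}|u-u(x_0)|^2\,dx\leq
Cr^2\int_{B_{2r}\setminus B_r}|\nabla u|^2\,dx, \]
stated in Lemma A.1 there for all continuous maps of class $W^{1,2}$. In that
generality it fails: take a smooth $u$ supported in $B_r$ with $u(x_0)\neq0$. It
does hold, with $C=16$, when $\det\nabla u>0$ a.e., as one sees by integrating
\eqref{wirt} over the radii between $r$ and $2r$. Lemma \ref{l:circles} thus also
justifies this step in the original proof of Theorem 3.7 of \cite{Be17}.

\end{document}
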